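\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Statistics of complex integrable spectra]{Poisson pair correlation and linear level repulsion for non-Hermitian boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grobe, Haake and Sommers predicted that the complex eigenvalues of a generic integrable dissipative system behave locally like a planar Poisson process, and in particular that they repel linearly. We study this prediction for the operator $-\sum\alpha_j\partial_j^2$, $\alpha_j\in\C$, on a $d$-dimensional box. We prove that the pair correlation is Poisson in every dimension $d\geq3$, under an explicit Diophantine condition which is vacuous for $d=3$. We prove linear repulsion, with the Poisson coefficient, for almost every $\alpha$ when $d=3$, and in the mean over $\alpha$ when $d\geq 4$.

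The proofs use joinings of horocycle flows, an estimate for simultaneous large values of theta sums, and a count of lattice points near quadratic cones with an oscillating weight.
\end{abstract}

\subjclass{11P21 (Primary); 37A17, 81Q12, 81Q50 (Secondary)}
\keywords{Complex spectrum, pair correlation, level repulsion, theta sum, horocycle flow}

\maketitle

\section{Introduction}

Let $d\geq3$, and let $\alpha=(\alpha_1,\dots,\alpha_d)\in\C^d$ satisfy
\begin{equation}\label{eq:adm}
\re\alpha_j>0,\qquad \alpha_i/\alpha_j\notin\R\quad(i\neq j).
\end{equation}
The operator $-\sum_j\alpha_j\partial_j^2$ on $(0,\pi)^d$, with Dirichlet boundary conditions, has the eigenvalues
\[
\lambda_m=Q(m),\quad m\in\N^d,\qquad\text{where } Q(x)=\alpha_1x_1^2+\dots+\alpha_dx_d^2
\]
and $\N=\{1,2,\dots\}$. Let $\rho$ be the density of the image under $Q$ of Lebesgue measure on $(0,\infty)^d$. It is the mean density of the eigenvalues, and is homogeneous of degree $d/2-2$. Let $\cC(\alpha)$ be the interior of the convex cone spanned by the $\alpha_j$, with the rays through the $\alpha_j$ removed. As $Q:\R^d\to\C$ is proper and is a submersion off the coordinate axes, $\rho$ is continuous and positive on $\cC(\alpha)$.

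Let $\Omega$ be a nonempty bounded open set, with boundary of measure zero and with closure contained in $\cC(\alpha)$. We put
\[
\Sigma_R=\{m\in\N^d:\lambda_m\in R^2\Omega\},\qquad
\zeta(m,n)=\rho(\lambda_m)^{1/2}(\lambda_m-\lambda_n).
\]
Then $\#\Sigma_R\sim R^d\int_\Omega\rho$, and $\zeta(m,n)$ is the difference of two eigenvalues in units for which the local density is one.

Write $\ell_j(t)=\re(\alpha_jt)$ for $t\in\C$. We call $\alpha$ \emph{Diophantine} if there is $c>0$ such that for every $J\subset\{1,\dots,d\}$ with $k=\#J\geq4$,
\begin{equation}\label{eq:dioph}
\max_{j\in J}|\ell_j(t)-a_j|\geq c\,|a|^{-4/(k-3)},\qquad\forall\,t\in\C,\ \forall\,a\in\Z^J\smallsetminus\{0\}.
\end{equation}
For $d=3$ every $\alpha$ is Diophantine. For any $d$ almost every $\alpha$ is Diophantine, and so is $\alpha_j=\sqrt{p_j}+i\sqrt{q_j}$ if the $p_j,q_j$ are $2d$ distinct primes (Proposition~\ref{prop:examples}).

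\begin{theo}\label{thm:pair}
Let $\alpha$ satisfy \eqref{eq:adm} and be Diophantine. Then for any $g\in C_c(\C)$,
\begin{equation}\label{eq:pair}
\frac1{\#\Sigma_R}\sum_{m\in\Sigma_R}\ \sum_{n\in\N^d,\,n\neq m}g(\zeta(m,n))
\xrightarrow{R\to\infty}\int_\C g(z)\,dz,
\end{equation}
where $dz$ is planar Lebesgue measure.
\end{theo}

The right hand side is the pair correlation of the Poisson process of intensity one in the plane. The statement is false for $d=2$, where the spectrum is locally a grid. It is also false if $d\geq4$ and all $\re\alpha_j$ are integers, so an arithmetic hypothesis is needed from dimension four onwards.

For self-adjoint integrable systems, Poisson statistics on the line were conjectured by Berry and Tabor \cite{BT}. The pair correlation was established by Sarnak \cite{Sa} and VanderKam \cite{VK} for almost all flat tori. Under Diophantine conditions it was established by Eskin, Margulis and Mozes \cite{EMM05} for two-dimensional tori, by Marklof \cite{Ma} for square tori with flux, and by Kim, Marklof and Welsh \cite{KMW} for rectangular three-dimensional tori.

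The corresponding conjecture for complex spectra goes back to Grobe, Haake and Sommers \cite{GHS}. It is supported by extensive numerical work, for Lindblad operators \cite{AKMP} and for non-Hermitian Hamiltonians \cite{ABC}. Rigorous local statistics are known for non-self-adjoint operators with a random perturbation \cite{Vo,NV}. We know of no earlier proof of \eqref{eq:pair} for an individual integrable operator.

\subsection{Nearest neighbour spacings}
For $s>0$ let
\[
I_R(s)=\frac1{\#\Sigma_R}\,\#\{m\in\Sigma_R:|\zeta(m,n)|\leq s\text{ for some }n\neq m\}.
\]
The Poisson prediction is $I_R(s)\to1-e^{-\pi s^2}$. Thus the density of spacings should vanish linearly at $s=0$. This is the criterion by which \cite{GHS} distinguish regular from chaotic dissipative motion, where the vanishing is cubic. Theorem~\ref{thm:pair} only gives $\limsup I_R(s)\leq\pi s^2$, since the close pairs might lie in a few large clusters. The next result rules this out.

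\begin{theo}\label{thm:linear}
\textup{(a)} Let $d=3$. For almost every $\alpha$ satisfying \eqref{eq:adm}, and every $\Omega$ as above,
\[
\limsup_{R\to\infty}|I_R(s)-\pi s^2|=o(s^2)\qquad\text{as }s\to0.
\]

\textup{(b)} Let $d\geq4$. Let $\cA\subset\C^d$ be a closed ball on which \eqref{eq:adm} holds, and suppose that $\overline\Omega\subset\cC(\alpha)$ for all $\alpha\in\cA$. Then
\[
\limsup_{R\to\infty}\int_{\cA}|I_R(s)-\pi s^2|\,d\alpha=o(s^2)\qquad\text{as }s\to0.
\]
\end{theo}

We do not prove that $I_R(s)$ converges for fixed $s$; that part of the conjecture remains open. Theorem~\ref{thm:linear} rests on upper bounds for the triple correlation. For real two-dimensional tori, the triple correlation was studied on average by Aistleitner, Blomer and Radziwi\l\l{} \cite{ABR}.

\subsection{Theta sums along horocycles}
Let $e(z)=e^{2\pi iz}$ and $\theta(z)=\sum_{n\in\Z}e(n^2z)$. Put
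\[
T=R^{d/2-2},
\]
so that the mean spacing in $R^2\Omega$ is of order $1/T$. As in \cite{Ma,KMW}, we express the pair correlation as an integral of theta sums along horocycles. Theorem~\ref{thm:pair} will follow from the evaluation of this integral.

\begin{theo}\label{thm:theta}
Let $\alpha$ be as in Theorem~\ref{thm:pair} and $c,c'\in(0,\infty)^d$. Define
\[
\Phi_R(t)=R^{-d}\prod_{j=1}^d\theta\bigl(T\ell_j(t)+ic_jR^{-2}\bigr)\,
\overline{\theta\bigl(T\ell_j(t)+ic'_jR^{-2}\bigr)}
\]
and $\Gamma_c(u)=\prod_j\bigl(2(c_j-i\ell_j(u))\bigr)^{-1/2}$. Then for any $\psi\in C_c(\C)$,
\begin{equation}\label{eq:theta}
\lim_{R\to\infty}\int_\C\psi\,\Phi_R\,dt
=\prod_{j=1}^d\Bigl(\frac2{c_j+c_j'}\Bigr)^{1/2}\int_\C\psi\,dt
+\psi(0)\int_\C\Gamma_c\overline{\Gamma_{c'}}\,du.
\end{equation}
\end{theo}

Here $t$ ranges over a plane. We can therefore hold any one factor fixed while all the others move. For this reason the limiting measure can be identified by mixing alone, and \eqref{eq:dioph} is needed only to control large values.

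\section{Simultaneous large values of theta sums}\label{sec:large}

\begin{notn}
In this section $\alpha$ is Diophantine and its entries are pairwise linearly independent over $\R$. Thus any two of the $\ell_j$ are coordinates on $\C$. The condition $\re\alpha_j>0$ is not used. Throughout the article $R$ is large, and implied constants may depend on all the data fixed independently of $R$. A \emph{majorant} of a bounded set is a nonnegative Schwartz function which is at least $1$ on the set and has compactly supported Fourier transform.

Let $\|x\|$ be the distance from $x\in\R$ to $\Z$. We define
\[
H(x)=\min_{q\in\N}\max\{q,R^2\|qx\|\},\qquad
W(t)=\prod_{j=1}^d\frac R{H(T\ell_j(t))}.
\]
By Dirichlet's theorem $1\leq H(x)\leq R$. We fix a disc $B\subset\C$ centred at $0$, and put
\[
\delta=\frac1{d(d+1)},\qquad\fM=\{t\in\C:|T\ell_j(t)|\leq R^{\delta-2},\ \forall j\}.
\]
\end{notn}

\begin{lem}\label{lem:theta}
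Fix $c>0$. Then $|\theta(x+icR^{-2})|\ll RH(x)^{-1/2}$ for all $x\in\R$. Uniformly for $|x|\leq R^{-3/2}$,
\[
\theta(x+icR^{-2})=(1+o(1))\,R\,\bigl(2(c-iR^2x)\bigr)^{-1/2}.
\]
In particular $|\Phi_R|\ll W$.
\end{lem}

\begin{proof}
For coprime $a,q$ and $\im\tau>0$, Poisson summation gives
\[
\theta\Bigl(\frac aq+\tau\Bigr)=\frac{(-2i\tau)^{-1/2}}q\sum_{k\in\Z}e\Bigl(\frac{-k^2}{4q^2\tau}\Bigr)\sum_{b\bmod q}e\Bigl(\frac{ab^2+kb}q\Bigr).
\]
The Gauss sums have modulus at most $\sqrt{2q}$. The factor preceding them has modulus $e^{-\pi k^2Y/2}$, where $Y=\im\tau/|q\tau|^2$. Let $q$ attain the minimum in $H(x)$ and let $a$ be an integer nearest to $qx$. By minimality $(a,q)=1$. For $\tau=x-a/q+icR^{-2}$ we have $|q\tau|\asymp H(x)R^{-2}$ and $Y\asymp R^2/H(x)^2\geq1$. This proves the first claim. For the second take $a/q=0/1$, so that $Y\gg R$.
\end{proof}

\begin{lem}\label{lem:count}
Fix $C\geq1$. Let $J\subset\{1,\dots,d\}$ have $k$ elements, and let
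\[
N_J=\#\Bigl\{n\in\Z^J:|n|\leq CR^2,\ \Bigl|\sum_{j\in J}\alpha_jn_j\Bigr|\leq C/T\Bigr\}.
\]
Then $N_J\ll R^{1/2}$ if $k=1$, and $N_J\ll R^{k-1}$ if $2\leq k\leq d-1$.
\end{lem}

\begin{proof}
The case $k=1$ holds because $1/T\leq R^{1/2}$. Let $k\geq2$. We replace both conditions by majorants, write the second majorant as a Fourier integral, and apply Poisson summation in $n$. This gives
\[
N_J\ll T^{-2}R^{2k}\sum_{a\in\Z^J}\bigl|\{t\in\C:|t|\ll T,\ |\ell_j(t)-a_j|\ll R^{-2}\ \forall j\in J\}\bigr|.
\]
Each set has measure $O(R^{-4})$, and $T^2R^4=R^d$. Hence $N_J\ll R^{2k-d}\#A$, where $A$ is the set of those $a$ for which the set is nonempty.

If $d=3$, then $T\to0$ and $k=2$, so $A=\{0\}$ and $N_J\ll R$. Let $d\geq4$. The points of $A$ lie within $O(R^{-2})$ of a two-dimensional disc of radius $O(T)$. Therefore $\#A\ll T^2=R^{d-4}$, which suffices for $k\leq3$. If $k\geq4$, we apply \eqref{eq:dioph} to differences and find that the points of $A$ are $\gg R^{(k-3)/2}$ apart. Then $\#A\ll1+T^2R^{3-k}\ll R^{d-1-k}$, as required.
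\end{proof}

\begin{lem}\label{lem:major}
If $t\in B$ and $H(T\ell_j(t))\leq R^\delta$ for all $j$, then $t\in\fM$.
\end{lem}

\begin{proof}
There are integers $1\leq q_j\leq R^\delta$ and $b_j$ with $|q_jT\ell_j(t)-b_j|\leq R^{\delta-2}$. It is enough to show that all $b_j$ vanish. Put $q=\prod q_j$ and $a_j=qb_j/q_j$. Then
\[
|\ell_j(qTt)-a_j|\leq R^{d\delta-2},\qquad|a|\ll R^{d\delta}T.
\]
If $d=3$, then $|a|\ll R^{-1/4}$, so $a=0$. If $d\geq4$ and $a\neq0$, then \eqref{eq:dioph} gives
\[
R^{(2-d\delta)(d-3)}\ll R^{4d\delta+2(d-4)}.
\]
This says that $R^2\ll R^{d(d+1)\delta}=R$, which is false for large $R$.
\end{proof}

\begin{prop}[Basic estimate]\label{prop:basic}
We have $\int_BW\,dt\ll1$. Moreover, for $M\geq1$,
\begin{equation}\label{eq:tail}
\limsup_{R\to\infty}\int_{\{t\in B\smallsetminus\fM:\,W(t)\geq M\}}W\,dt\ll M^{-1/(2d)},
\end{equation}
with a constant independent of $M$.
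\end{prop}

\begin{proof}
We divide the domain in \eqref{eq:tail} into $O(\log^dR)$ sets $E$, on each of which
\[
H_j/2<H(T\ell_j(t))\leq H_j,\qquad H_j\in\{R,R/2,R/4,\dots\}.
\]
Consider a nonempty $E$, and relabel so that $H_1\leq\dots\leq H_d$. Since $W\geq M$ on $E$, we have $H_1\leq2RM^{-1/d}$. By Lemma~\ref{lem:major}, $H_d>R^\delta$.

Let $\phi$ be a majorant of $[-1,1]$. The indicator function of $\{x:H(x)\leq H_j\}$ is at most
\[
\sum_{q\leq H_j}\sum_{a\in\Z}\phi\Bigl(\frac{R^2(qx-a)}{H_j}\Bigr)
=\frac{H_j}{R^2}\sum_{q\leq H_j}\sum_{k\in\Z}\hat\phi\Bigl(\frac{kH_j}{R^2}\Bigr)e(kqx).
\]
This trigonometric polynomial has frequencies $n=O(R^2)$ and constant term $O(H_j^2R^{-2})$. By the divisor bound its other coefficients are $O(H_jR^{\epsilon-2})$, for any $\epsilon>0$.

We multiply these polynomials, evaluated at $x=T\ell_j(t)$, for $j<d$ only, and integrate against a majorant of $B$. A frequency vector $(n_j)$ contributes only if $|\sum\alpha_jn_j|\ll1/T$. We sort the vectors by their support $J$. Since $W\ll\prod R/H_j$ on $E$, we get
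\[
\int_EW\,dt\ll\frac R{H_d}\Biggl(\prod_{j<d}\frac{H_j}R
+R^{d\epsilon}\sum_{\emptyset\neq J\subset\{1,\dots,d-1\}}\frac{N_J}{R^{\#J}}\prod_{j<d,\ j\notin J}\frac{H_j}R\Biggr).
\]
As $d\geq3$ and $H_2\leq H_d$, the first term contributes at most $H_1/R$. If $\#J<d-1$, one of the factors $H_j/R$ absorbs $R/H_d$, and by Lemma~\ref{lem:count} the contribution is $O(R^{d\epsilon-1/2})$. If $\#J=d-1$, it is $O(R^{d\epsilon}/H_d)$. Choosing $\epsilon$ small we obtain
\[
\int_EW\,dt\ll H_1/R+R^{-\delta/2}.
\]
There are $O((k+1)^{d-1})$ sets $E$ with $\min H_j=2^{-k}R$. Summing over $k$ with $2^{-k}\leq 2M^{-1/d}$ proves \eqref{eq:tail}.

If $|x|\leq R^{\delta-2}$, then $H(x)=\max\{1,R^2|x|\}$. The substitution $u=TR^2t$, $du=R^d\,dt$, gives
\begin{equation}\label{eq:conv}
\int_\fM W\,dt\leq\int_\C\prod_j\max\{1,|\ell_j(u)|\}^{-1}\,du<\infty.
\end{equation}
Indeed, where $|u|\asymp U\geq2$, all but at most one of the $|\ell_j(u)|$ are $\gg U$, so this annulus contributes $O(U^{2-d}\log U)$. Since $W\geq1$, the first claim follows from \eqref{eq:conv} and \eqref{eq:tail} with $M=1$.
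\end{proof}

Let $w_c(x)=\exp(-2\pi\sum c_jx_j^2)$. If $\psi\in C_c(\C)$ and $f(z)=\int\psi(t)e(\re tz)\,dt$, then expanding the theta series gives
\begin{equation}\label{eq:identity}
R^{-d}\sum_{m,n\in\Z^d}w_c(m/R)\,w_{c'}(n/R)\,f\bigl(T(Q(m)-Q(n))\bigr)=\int_\C\psi\,\Phi_R\,dt.
\end{equation}

\begin{cor}\label{cor:L2}
For $x\in\R^3$ put $z(x)=(x_2^2-x_1^2,\ x_3^2-x_1^2)$. For fixed $C$ there are $O(R^3)$ pairs $x,x'\in\Z^3$ with $|x|,|x'|\leq CR$ and $|z(x)-z(x')|\leq CR^{1/2}$.
\end{cor}

\begin{proof}
Take $d=3$, $\alpha=(-1-i,1,i)$ and a majorant $f$ in \eqref{eq:identity}. The right hand side is bounded, by Lemma~\ref{lem:theta} and Proposition~\ref{prop:basic}.
\end{proof}

\subsection{Diophantine coefficients}

\begin{prop}\label{prop:examples}
Almost every $\alpha\in\C^d$ is Diophantine. If the $\alpha_j$ are algebraic and the numbers $\im(\alpha_i\bar\alpha_j)$, $i<j$, are linearly independent over $\mathbb Q$, then $\alpha$ is Diophantine.
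\end{prop}

\begin{proof}
We may take $J=\{1,\dots,k\}$, $k\geq4$. Write $\alpha_j=\beta_j\alpha_1+\gamma_j\alpha_2$ with $\beta_j,\gamma_j\in\R$, and put $L_j(a)=a_j-\beta_ja_1-\gamma_ja_2$ for $3\leq j\leq k$. The common kernel of the $L_j$ is the plane $\Pi=\{(\ell_j(t))_{j\in J}:t\in\C\}$. So \eqref{eq:dioph} is equivalent to $\max|L_j(a)|\gg|a|^{-4/(k-3)}$. The sum of $|b|^{-4(k-2)/(k-3)}$ over nonzero $b\in\Z^2$ converges, and the first claim follows from the Borel--Cantelli lemma.

For the second we use Schmidt's theorem on Roth systems \cite[Ch.~VI, \S2]{Sc}. Suppose that $v<k$ linear forms in $k$ variables, with real algebraic coefficients, have rank at least $(v/k)\dim V$ on every rational subspace $V$. Then for each $\epsilon>0$ only finitely many $a\in\Z^k$ make all of them smaller in modulus than $|a|^{-(k-v)/v-\epsilon}$.

The Pl\"ucker coordinates of $\Pi$ are $\pm\im(\alpha_i\bar\alpha_j)$. By their independence, $\Pi$ meets every rational subspace of codimension at least two trivially, and hence meets every rational hyperplane in a line. So the rank condition holds with $v=k-2$. Since $\Pi\cap\Z^k=\{0\}$ and $2/(k-2)<4/(k-3)$, the claim follows.
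\end{proof}

\section{The limiting measure on a product of modular quotients}

Let $X=\Gamma_0(4)\backslash\SL(2,\R)$, and let $\mu$ be its invariant probability measure. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
[x,y]=\Gamma_0(4)n(x)a(y).
\]
We need two known facts. The horocycle flow, given by right multiplication by $n(x)$, is mixing on $(X,\mu)$. By Str\"ombergsson \cite{St}, the arcs $\{[x,y]:x\in I\}$ become equidistributed with respect to $\mu$ as $y\to0$, uniformly over intervals $I$ of length at least $y^{1/2-\epsilon}$, for any fixed $\epsilon>0$.

\begin{prop}\label{prop:joining}
Let $p_R(t)=\bigl([T\ell_j(t),c_jR^{-2}]\bigr)_{j\leq d}\in X^d$. For any $\psi\in C_c(\C)$ and any bounded continuous function $F$ on $X^d$,
\[
\lim_{R\to\infty}\int_\C\psi(t)F(p_R(t))\,dt=\int_\C\psi\,dt\int_{X^d}F\,d\mu^d.
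\]
\end{prop}

\begin{proof}
We may assume that $\psi\geq0$ and $\int\psi=1$. Let $\nu_R$ be the image of $\psi\,dt$ under $p_R$. The image of $\psi\,dt$ under $\ell_j$ has a continuous density of compact support, which we approximate by step functions. As $T\geq R^{-1/2}\gg(c_jR^{-2})^{1/4}$, each marginal of $\nu_R$ tends to $\mu$. Hence the $\nu_R$ are tight. Let $\nu$ be a limit point.

We have $[x,y]n(v)=[x+yv,y]$. So for $u\in\C$, replacing $t$ by $t+R^{-d/2}u$ multiplies the $j$-th coordinate of $p_R(t)$ on the right by $n(\ell_j(u)/c_j)$. Since $\psi$ is uniformly continuous, $\nu$ is invariant under this action of $\C$.

Suppose that the projection of $\nu$ to the first $k<d$ factors is $\mu^k$. Let $\nu'$ be the projection to the first $k+1$ factors. Choose $u\neq0$ with $\ell_{k+1}(u)=0$. Then $\ell_j(u)\neq0$ for $j\leq k$. Thus $\R u$ acts trivially on the last factor, and on $(X^k,\mu^k)$ by a product of mixing flows, which is ergodic. For a Borel set $A\subset X$, the measure $\nu'(\,\cdot\times A)$ on $X^k$ is invariant and is at most $\mu^k$. By ergodicity it equals $\mu(A)\mu^k$. Therefore $\nu'=\mu^{k+1}$, and by induction $\nu=\mu^d$.
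\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
For $g\in\SL(2,\R)$ put $\Theta(g,z)=\theta(gz)(g_{21}z+g_{22})^{-1/2}$, using either continuous branch of the square root on the upper half plane. By the transformation law of $\theta$, multiplying $g$ on the left by an element of $\Gamma_0(4)$ multiplies $\Theta(g,\cdot)$ by a constant of modulus one. Hence
\[
F_j(g)=c_j^{-1/2}\,\Theta(g,i)\,\overline{\Theta(g,ic_j'/c_j)}
\]
is a well defined continuous function on $X$. It satisfies
\[
F_j([x,c_jR^{-2}])=R^{-1}\theta(x+ic_jR^{-2})\overline{\theta(x+ic'_jR^{-2})}\ll R/H(x).
\]
The set $\{x\in[0,1]:H(x)\leq h\}$ has measure at most $2h^2R^{-2}$. So these functions of $x$ are uniformly integrable on $[0,1]$. It follows that $F_j\in L^1(\mu)$, and that
\begin{equation}\label{eq:mean}
\int_XF_j\,d\mu=\lim_{R\to\infty}\frac1R\sum_{\substack{m,n\in\Z\\m^2=n^2}}e^{-2\pi(c_jm^2+c'_jn^2)/R^2}=\Bigl(\frac2{c_j+c_j'}\Bigr)^{1/2}.
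\end{equation}

Let $F=F_1\otimes\dots\otimes F_d$, so that $\Phi_R=F\circ p_R$. Choose $B\supset\operatorname{supp}\psi$. We apply Proposition~\ref{prop:joining} to $F\min\{1,M/|F|\}$. By \eqref{eq:tail}, the truncation changes the integral over $B\smallsetminus\fM$ by $O(M^{-1/(2d)})+o(1)$. Also $|\fM|\to0$. Letting $R\to\infty$ and then $M\to\infty$, we see that $\int_{B\smallsetminus\fM}\psi\,\Phi_R$ tends to the first term on the right of \eqref{eq:theta}.

On $\fM$ we put $u=TR^2t$. By Lemma~\ref{lem:theta},
\[
\Phi_R(t)\,dt=(1+o(1))\,\Gamma_c(u)\overline{\Gamma_{c'}(u)}\,du.
\]
By \eqref{eq:conv} and dominated convergence, $\int_\fM\psi\,\Phi_R$ tends to the second term.
\end{proof}

\section{Deduction of the pair correlation}

Let $P_z$ be the conditional probability measure on $\{x\in(0,\infty)^d:Q(x)=z\}$, so that $dx=\int P_z\,\rho(z)\,dz$. We define a measure on $[0,\infty)^d\times[0,\infty)^d$ by
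\[
\fm=\int_\C(P_z\times P_z)\,\rho(z)^2\,dz.
\]
Both of its marginals are absolutely continuous. We have
\[
\Gamma_c(u)=\int_{\R^d}w_c(x)\,e(\re uQ(x))\,dx,
\]
and $\Gamma_c\in L^2(\C)$ by \eqref{eq:conv}. So Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\C\Gamma_c\overline{\Gamma_{c'}}\,du=4^d\int w_c(x)w_{c'}(x')\,d\fm(x,x').
\end{equation}
In particular $\fm$ is locally finite.

\begin{prop}\label{prop:joint}
Let $\alpha$ be as in Theorem~\ref{thm:pair}. Put a mass $R^{-d}$ at the point $\bigl(m/R,\,n/R,\,T(\lambda_m-\lambda_n)\bigr)$ for each pair $m\neq n$ in $\N^d$. As $R\to\infty$, the resulting measure on $[0,\infty)^{2d}\times\C$ converges vaguely to $\fm\times dz$.
\end{prop}

\begin{proof}
Let $f$ in \eqref{eq:identity} be integrable. Then $f(0)=\int\psi$ and $\int f=\psi(0)$. By \eqref{eq:mean}, the terms with $m_j^2=n_j^2$ for all $j$ account for the first term on the right of \eqref{eq:theta}. Let $\sum'$ denote the sum over the remaining $m,n\in\Z^d$. By Theorem~\ref{thm:theta} and \eqref{eq:planch},
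\[
(4R)^{-d}\sideset{}{'}\sum w_c(m/R)w_{c'}(n/R)f\bigl(T(Q(m)-Q(n))\bigr)\to\int_\C f\int w_c\otimes w_{c'}\,d\fm.
\]
Any real $g\in C_c(\C)$ lies between two such functions $f$ whose integrals are arbitrarily close. So the same limit holds with $g$ in place of $f$.

For fixed $g\geq0$, this is convergence of Laplace transforms of positive measures in the variables $m_j^2/R^2$ and $n_j^2/R^2$, for all positive $c,c'$. By the continuity theorem the measures converge vaguely. The coordinate hyperplanes are closed and $\fm$-null, so pairs with a zero coordinate do not contribute to the limit. Each pair $m\neq n$ in $\N^d$ occurs in $\sum'$ with $4^d$ choices of signs. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By homogeneity $\rho(\lambda_m)^{1/2}=T\rho(Q(m/R))^{1/2}$. We apply Proposition~\ref{prop:joint} to the function
\[
(x,x',z)\mapsto1_\Omega(Q(x))\,g\bigl(\rho(Q(x))^{1/2}z\bigr).
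\]
It is bounded, and is continuous almost everywhere for the limit measure. Since $Q$ is proper, only a fixed compact set contributes. The limit is $\int_\Omega\rho^2\cdot\rho^{-1}\int_\C g$. Dividing by $R^{-d}\#\Sigma_R\to\int_\Omega\rho$ gives \eqref{eq:pair}.
\end{proof}

\section{Lattice points near quadratic cones}\label{sec:cone}

\begin{notn}\label{notn:cone}
Fix $0<\epsilon<1$ and $s>0$. For $x\in\R^3$ with $x_1^2\neq x_3^2$ put
\[
r(x)=\frac{x_3^2-x_1^2}{R^2},\qquad\sigma(x)=\frac{x_2^2-x_1^2}{x_3^2-x_1^2},
\]
so that $z(x)=R^2r(x)\,(\sigma(x),1)$. Let $\mathcal X$ be the set of $x\in\Z^3\cap[\epsilon R,R/\epsilon]^3$ with distinct entries. The entries of any $x\in\mathcal X$ can be permuted so that $0<\sigma(x)\leq1/2$. If then $D\leq|r(x)|<2D$, we have $R^{-1}\ll D\ll1$ and $\sigma(x)\geq\epsilon/(DR)$.

We fix nonnegative smooth functions $\chi_1,\chi_2,\phi$, with compact supports in $(0,\infty)^3$, $\R\smallsetminus\{0\}$ and $\R$ respectively. We require them to be at least $1$ on $[\epsilon,1/\epsilon]^3$, on $\{\epsilon/2\leq|r|\leq3/\epsilon\}$ and on $[-2,2]$ respectively. For $R^{-1}\ll D\ll1$ and $0<\sigma\leq2/3$ put
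\[
\omega=\frac{C_0s}{DR^{3/2}},\qquad
\Psi_\sigma(x)=\chi_1\Bigl(\frac xR\Bigr)\chi_2\Bigl(\frac{r(x)}D\Bigr)\phi\Bigl(\frac{\sigma(x)-\sigma}\omega\Bigr),
\]
where $C_0$ is a large constant depending only on $\epsilon$. Finally let
\[
S(\sigma,\tau)=\sum_{x\in\Z^3}\Psi_\sigma(x)\,e(-\tau\log|r(x)|),
\]
and let $S_0(\sigma,\tau)$ be the corresponding integral over $\R^3$. On the support of $\Psi_\sigma$, for each sign of $r$,
\begin{equation}\label{eq:jac}
dx\asymp R^3D^2\,d(x_1/R)\,d\log|r(x)|\,d\sigma(x),
\end{equation}
with constants depending only on $\epsilon$.
\end{notn}

For a lattice $\Lambda\subset\R^3$, let $\hgt(\Lambda)\geq1$ be the largest reciprocal covolume of a subgroup of $\Lambda$, the trivial subgroup having covolume one. Let $\{k_\vartheta\}$ be the rotations in $\SO(2,1)$, and let $\{a_t\}$ be the one-parameter group of boosts, with eigenvalues $e^{-t},1,e^t$. We will use the following theorem of Eskin, Margulis and Mozes \cite[Theorem~3.3]{EMM98}: for $t>1$,
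\begin{equation}\label{eq:EMM}
\int_0^{2\pi}\hgt(a_tk_\vartheta\Lambda)\,d\vartheta\ll t,
\end{equation}
uniformly for $\Lambda$ in a compact set of lattices.

\begin{prop}\label{prop:cone}
\textup{(a)} If $D\sigma^{1/2}\geq R^{-3/4}$, then
\[
S(\sigma,\tau)-S_0(\sigma,\tau)\ll(1+|\tau|)\,\sigma^{-1/2}R^{5/4}\log R.
\]

\textup{(b)} There is an absolute constant $0<\kappa<1$ such that if $D\sigma^{1/2}\geq R^{-1/2}$ and $|\tau|\leq R^2$, then
\[
S(\sigma,\tau)-S_0(\sigma,\tau)\ll\sigma^{-1/2}R^{3/2-\kappa}.
\]
\end{prop}

\begin{proof}
Put $y=(\sqrt{1-\sigma}\,x_1,\sqrt\sigma\,x_3,x_2)$. Then
\[
q(y):=y_1^2+y_2^2-y_3^2=R^2r(x)(\sigma-\sigma(x)).
\]
On the support of $\Psi_\sigma$ we have $y_3\asymp R$ and $q(y)\ll R^{1/2}$. We split the sum according to $x_3$ modulo $\lceil\sigma^{-1/2}\rceil$. Then $y$ runs over $O(\sigma^{-1/2})$ translates of a lattice $\Lambda$, which lies in a fixed compact set.

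Let $u=y_3/R$, let $v=q(y)R^{-1/2}$, and let $\vartheta$ be the polar angle of $(y_1,y_2)$. With $p^2=u^2+R^{-3/2}v$, $p>0$, we have
\[
\frac xR=\Bigl(\frac{p\cos\vartheta}{\sqrt{1-\sigma}},\,u,\,\frac{p\sin\vartheta}{\sqrt\sigma}\Bigr),\qquad
r(x)=p^2\Bigl(\frac{\sin^2\vartheta}\sigma-\frac{\cos^2\vartheta}{1-\sigma}\Bigr),
\]
and $(\sigma(x)-\sigma)/\omega=-vD/(C_0s\,r(x))$. On the support $\sin\vartheta\ll\sigma^{1/2}$, so $\partial_\vartheta r\ll\sigma^{-1/2}$. Since $D\sigma^{1/2}\geq R^{-3/4}$, the first derivatives of $\Psi_\sigma$ and of $\log|r|$ with respect to $u$, $v$ and $R^{3/4}\vartheta$ are bounded there.

We now cut the cone into short pieces and straighten each of them. Take $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and insert
\begin{equation}\label{eq:unity}
1=R^{3/4}\int\chi\bigl(R^{3/4}(\vartheta-\vartheta_0)\bigr)\,d\vartheta_0
\end{equation}
into both $S$ and $S_0$. For fixed $\vartheta_0$ write $k_{\vartheta_0}^{-1}y=(y_+-y_-,\,y_0,\,y_++y_-)$, and let
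\[
P=(P_+,P_0,P_-)=(R^{-1}y_+,\ R^{-1/4}y_0,\ R^{1/2}y_-).
\]
Up to a fixed change of basis, $P=R^{-1/4}a_tk_{\vartheta_0}^{-1}y$ with $e^t=R^{3/4}$. We have
\[
u=P_++R^{-3/2}P_-,\quad v=P_0^2-4P_+P_-,\quad
\tan(\vartheta-\vartheta_0)=\frac{R^{-3/4}P_0}{P_+-R^{-3/2}P_-}.
\]
Hence the piece $\Psi_\sigma\cdot\chi(R^{3/4}(\vartheta-\vartheta_0))$, as a function of $P$, has bounded gradient. It is supported in a fixed box $\mathcal B$ on which $P_+\asymp1$.

Let $h=\hgt(a_tk_{\vartheta_0}^{-1}\Lambda)$. The points $P$ form a translate of a lattice $\Lambda'$ of covolume $\asymp R^{-3/4}$. By Minkowski's second theorem, $\Lambda'$ has a fundamental domain of diameter $O(hR^{-1/4})$, and any translate of $\Lambda'$ has $O(R^{3/4}+hR^{1/2})$ points in a fixed bounded set. Therefore, on each piece, the sum differs from the integral divided by the covolume by
\[
O\bigl((1+|\tau|)\,hR^{1/2}\bigr).
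\]
Indeed, if $h\leq R^{1/4}$ this follows by comparing them on each fundamental domain, and otherwise both are $O(hR^{1/2})$. Now (a) follows from \eqref{eq:unity} and \eqref{eq:EMM}.

For $|\tau|\leq R^{1/16}$, part (b) follows from (a). Let $R^{1/16}\leq|\tau|\leq R^2$. One integration by parts in $u$ gives $S_0\ll\sigma^{-1/2}R^{3/2}/|\tau|$, so it remains to bound $S$. A piece with $h>R^{1/16}$ has $O(hR^{3/4-1/16})$ points. By \eqref{eq:EMM} these pieces contribute $O(\sigma^{-1/2}R^{3/2-1/16}\log R)$ in all.

Consider a nonzero piece with $h\leq R^{1/16}$, and put $M=R^{1/8}$. There is $w\in\Lambda'$ with
\[
w=(M^{-1},0,0)+O(R^{-3/16}).
\]
Let $L$ be either of the two linear forms $x_3\pm x_1$, whose product is $R^2r(x)$. Write $L=A_+P_++A_0P_0+A_-P_-$. Then $A_0,A_-\ll\sigma^{-1/2}R^{1/4}\leq DR^{3/4}$, whereas $|L|\gg DR$ on the support. So $A_0,A_-=o(|A_+|)$, and $L(w)/L(P)$ is positive and $\asymp M^{-1}$ throughout $\mathcal B$. Consequently, along any progression $P+jw$ in $\mathcal B$, the $k$-th derivative of $\tau\log|r|$ with respect to $j$ has modulus
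\[
|\tau|\,(k-1)!\sum_L\Bigl(\frac{L(w)}{L(P+jw)}\Bigr)^k\asymp\lambda:=|\tau|M^{-k}.
\]
As $M^{1/2}\leq|\tau|\leq M^{16}$, we can choose $2\leq k\leq17$ with $M^{-3/2}\leq\lambda\leq M^{-1/2}$. By van der Corput's $k$-th derivative test \cite[Theorems~5.9, 5.11, 5.13]{Ti}, the exponential sum over any interval of such $j$ is
\[
\ll M\lambda^{1/(2K-2)}+M^{1-2/K}\lambda^{-1/(2K-2)},\qquad K=2^{k-1}.
\]
This is $O(M^{1-\kappa'})$ for an absolute $\kappa'>0$. The weight has bounded variation along the progression, so the same bound holds for the weighted sum. Each progression which meets $\mathcal B$ has $\gg M$ points in a fixed neighbourhood of $\mathcal B$, so there are $O(R^{3/4}/M)$ of them. Thus the piece contributes $O(R^{3/4-\kappa'/8})$. With \eqref{eq:unity} this proves (b).
\end{proof}

\begin{cor}\label{cor:ray}
If $\epsilon/(2DR)\leq\sigma\leq2/3$, then
\begin{equation}\label{eq:ray}
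S(\sigma,0)\ll D^{1/3}R^{3/2}\log R.
\end{equation}
For any $a>0$ and any line through $0$ in $\R^2$, the number of $x\in\mathcal X$ with $z(x)$ within distance $a$ of the line is $O\bigl((a+R^{1/2})R\log R\bigr)$.
\end{cor}

\begin{proof}
There are $O(\sigma DR^2)$ choices for $(x_1,x_2)$ in the support of $\Psi_\sigma$, and then $O(1+\sigma^{-1}R^{-1/2})$ choices for $x_3$. So $S(\sigma,0)\ll\sigma DR^2+DR^{3/2}$. This proves \eqref{eq:ray} if $D\sigma^{3/2}\leq R^{-3/4}$. Otherwise Proposition~\ref{prop:cone}(a) applies, and $\sigma^{-1/2}\leq D^{1/3}R^{1/4}$. Since $S_0(\sigma,0)\ll DR^{3/2}$ by \eqref{eq:jac}, we again obtain \eqref{eq:ray}.

Permutations of the entries of $x$ act linearly on $z(x)$. So for the second claim we may assume that $0<\sigma(x)\leq1/2$. The points in question with $D\leq|r(x)|<2D$ have slopes $\sigma(x)$ in an interval of length $O(a/(DR^2))$. These slopes are covered by $O(1+aR^{-1/2})$ intervals of radius $\omega$ centred at such slopes. We apply \eqref{eq:ray} and sum over dyadic $D$.
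\end{proof}

\section{Triples of close eigenvalues}

We say that $m\in\N^d$ is \emph{$\epsilon$-interior} if all its coordinates lie in $[\epsilon R,R/\epsilon]$. Let $U_R(\alpha;\epsilon,s)$ be the number of ordered triples $(m,n,l)$ of distinct $\epsilon$-interior points for which $\lambda_m,\lambda_n,\lambda_l$ are within $s/T$ of each other. We call $x^{(j)}=(m_j,n_j,l_j)$ the $j$-th \emph{column} of the triple.

\begin{prop}\label{prop:three}
Let $d=3$. For almost every $\alpha$ and every $0<\epsilon<1$ there is $C=C(\alpha,\epsilon)$ such that
\[
\limsup_{R\to\infty}R^{-3}U_R(\alpha;\epsilon,s)\leq Cs^4,\qquad\forall s>0.
\]
\end{prop}

\begin{proof}
Write $\alpha_3=-\beta\alpha_1-\gamma\alpha_2$ with real $\beta,\gamma\neq0$. Then
\[
\lambda_m=\alpha_1(m_1^2-\beta m_3^2)+\alpha_2(m_2^2-\gamma m_3^2).
\]
Let $U'_R(\beta,\gamma)$ count the ordered triples of distinct $\epsilon$-interior points on which each of the two brackets varies by at most $sR^{1/2}$. For fixed $\epsilon$ and $s$ we will show that, on the set $\epsilon\leq|\beta|,|\gamma|\leq1/\epsilon$,
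\begin{equation}\label{eq:goal}
U_R'\leq C_\epsilon s^4R^3+V_R,\qquad V_R\geq0,\qquad\iint V_R\,d\beta\,d\gamma\ll R^{3-\eta/2}.
\end{equation}
Here $\eta=\kappa/4$, and $C_\epsilon$ depends only on $\epsilon$. It follows that $R^{-3}V_R\to0$ almost everywhere along $R=2^k$. A general $R$ is handled by passing to the next power of $2$ and halving $\epsilon$. By monotonicity, countably many $\epsilon$ and $s$ suffice. Thus \eqref{eq:goal} implies the proposition.

\emph{Reduction to an integral.} Distinct squares in our range differ by at least $2\epsilon R$. So if two members of a counted triple agreed in one coordinate, they would agree in all. Hence all three columns lie in $\mathcal X$. At the cost of a factor $6$ we assume that $0<\sigma(x^{(3)})\leq1/2$. Let $U_D$ count those triples which also have $D\leq|r(x^{(3)})|<2D$, where $D$ is a power of $2$.

Put $b=\log|\beta|$ and $b'=\log|\gamma|$. The coordinates of $z(x^{(1)})-\beta z(x^{(3)})$ are at most $sR^{1/2}$ in modulus. Therefore, for a suitable $C_0$,
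\[
|\sigma(x^{(1)})-\sigma(x^{(3)})|\leq\omega,\qquad
\bigl|\log|r(x^{(1)})|-\log|r(x^{(3)})|-b\bigr|\leq\omega.
\]
The same holds for $x^{(2)}$ and $b'$. Define
\[
A_\sigma(\xi)=\sum_{x\in\Z^3}\Psi_\sigma(x)\,\phi\Bigl(\frac{\xi-\log|r(x)|}\omega\Bigr).
\]
Considering the $(\sigma,\xi)$ within $\omega$ of $(\sigma(x^{(3)}),\log|r(x^{(3)})|)$, we get
\begin{equation}\label{eq:UD}
U_D\leq\omega^{-2}\int_{\epsilon/(2DR)}^{2/3}\int_\R A_\sigma(\xi+b)A_\sigma(\xi+b')A_\sigma(\xi)\,d\xi\,d\sigma.
\end{equation}
For $(DR)^{-1}\ll\sigma_1\leq2/3$, counting the choices of $x_1,x_3,x_2$ in turn gives
\begin{equation}\label{eq:L1}
\int_0^{\sigma_1}\|A_\sigma\|_1\,d\sigma\ll\omega^2R^3D^2\sigma_1.
\end{equation}
For large $R$ the constant here depends only on $\epsilon$. Next suppose that $x,x'$ contribute to the same value $A_\sigma(\xi)$, and that $r(x),r(x')$ have the same sign. Then $|z(x)-z(x')|\ll R^2D\omega\ll R^{1/2}$. Treating the two signs separately and using Corollary~\ref{cor:L2}, we obtain
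\begin{equation}\label{eq:L2}
\int_0^{2/3}\|A_\sigma\|_2^2\,d\sigma\ll\omega^2R^3.
\end{equation}

\emph{The range $\sigma\leq\sigma_1:=\min\{2/3,R^{-\eta}/D\}$.} The inner integral in \eqref{eq:UD}, integrated over $b$ and $b'$, is at most $\|A_\sigma\|_1^3$. By \eqref{eq:ray},
\[
\|A_\sigma\|_1\ll\omega S(\sigma,0)\ll D^{-2/3}\log R.
\]
We use this for two of the factors and \eqref{eq:L1} for the third. The contribution of this range, integrated over $b$ and $b'$, is
\[
\ll R^3D^{2/3}\sigma_1\log^2R\ll R^{3-2\eta/3}\log^2R.
\]

\emph{The range $\sigma>\sigma_1$.} Here $D,\sigma\gg R^{-\eta}$. Let $A^0_\sigma$ be defined like $A_\sigma$, with an integral over $\R^3$ in place of the sum. It is supported in an interval of bounded length. By \eqref{eq:jac},
\begin{equation}\label{eq:A0}
\|A_\sigma^0\|_\infty\ll R^3D^2\omega^2\ll s^2,
\end{equation}
with constants depending only on $\epsilon$. Let $E_\sigma=A_\sigma-A^0_\sigma$. Then
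\[
\hat E_\sigma(\tau)=\omega\hat\phi(\omega\tau)\bigl(S(\sigma,\tau)-S_0(\sigma,\tau)\bigr).
\]
We apply Proposition~\ref{prop:cone}(b) for $|\tau|\leq R^2$, and use the decay of $\hat\phi$ otherwise. This gives
\[
\|\hat E_\sigma\|_\infty\ll R^{3\eta/2-\kappa}\leq R^{-2\eta}.
\]
In \eqref{eq:UD} we write
\[
\begin{split}
A_\sigma(\xi+b)A_\sigma(\xi+b')={}&A^0_\sigma(\xi+b)A^0_\sigma(\xi+b')\\
&+E_\sigma(\xi+b)A^0_\sigma(\xi+b')+A_\sigma(\xi+b)E_\sigma(\xi+b').
\end{split}
\]
By \eqref{eq:A0} and \eqref{eq:L1}, the first term contributes $O(s^4R^3D^2)$, with a constant depending only on $\epsilon$. For the third term, Plancherel's theorem in $b'$ gives
\[
\iint\Bigl|\int A_\sigma(\xi+b)E_\sigma(\xi+b')A_\sigma(\xi)\,d\xi\Bigr|^2db'\,db
\leq\|\hat E_\sigma\|_\infty^2\|A_\sigma\|_2^4.
\]
For the second term the corresponding bound is $\|\hat E_\sigma\|_\infty^2\|A^0_\sigma\|_2^2\|A_\sigma\|_2^2$. By \eqref{eq:A0}, the estimate \eqref{eq:L2} holds for $A^0_\sigma$ as well. Since $(b,b')$ ranges over a bounded set, the Cauchy--Schwarz inequality shows that the contribution of these two terms to \eqref{eq:UD} has $L^1$ norm $O(R^{3-2\eta})$.

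Summing over the $O(\log R)$ values of $D$ proves \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:mean}
Let $d\geq4$, let $\cA\subset\C^d$ be a closed ball, and let $0<\epsilon<1$. There is $C=C(\cA,\epsilon)$ such that
\[
\limsup_{R\to\infty}R^{-d}\int_\cA U_R(\alpha;\epsilon,s)\,d\alpha\leq Cs^4,\qquad\forall s>0.
\]
\end{prop}

\begin{proof}
Given distinct $\epsilon$-interior $m,n,l$, put $z_j=z(x^{(j)})$. After relabelling, $z_1$ is the longest of these vectors. Let $b=|z_1|$, so that $R\ll b\ll R^2$. Let $a\leq b$ be the largest distance of a $z_j$ from the line $\R z_1$.

If the triple is counted for $\alpha$, then $|\sum\xi_jz_j|\ll s/T$ for both $\xi=\re\alpha$ and $\xi=\im\alpha$. We look first at the component orthogonal to $z_1$, which does not involve $\xi_1$, and then at the component along $z_1$. It follows that the set of such $\alpha\in\cA$ has measure
\begin{equation}\label{eq:prob}
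\ll\Bigl(\frac s{Tb}\Bigr)^2\min\Bigl\{1,\frac s{Ta}\Bigr\}^2.
\end{equation}
We group the triples into dyadic ranges of $a$ and $b$, treating $a\leq1/T$ as the single range $a=1/T$.

For fixed $x_1$, the points $z(x)$ are $\gg R$ apart. So a rectangle with sides $a',b'\gg R$ contains $z(x)$ for $O(a'b'/R)$ columns $x$. In particular there are $O(b^2/R)$ choices for the first column. Let $c>0$ be small in terms of $\epsilon$. The ranges with $a\geq cR$ contribute
\[
\ll\sum_{a\ll b\ll R^2}\frac{s^4}{T^4a^2b^2}\cdot\frac{b^2}R\Bigl(\frac{ab}R\Bigr)^{d-1}\ll s^4R^d,
\]
because $d\geq4$. The constant does not depend on $s$.

Now let $a<cR$. A column has a repeated entry exactly when its image under $z$ lies on one of three lines, namely the two axes and the diagonal. Its distance from each of these lines is either $0$ or $\gg R$. If $z_1$ were on one of them, all $z_j$ would be on the same line, and two of $m,n,l$ would coincide. Hence $\R z_1$ makes an angle $\gg R/b\gg1/R$ with each of the three lines. So a column with a repeated entry has $|z_j|\ll aR$, which leaves $O((1+a)R)$ choices for it. By Corollary~\ref{cor:ray}, each column other than the first therefore has $O((a+R^{1/2})R\log R)$ choices. By \eqref{eq:prob}, each range contributes
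\[
\ll T^{-4}a^{-2}R^{-1}\bigl((a+R^{1/2})R\log R\bigr)^{d-1}.
\]
Up to a constant this is largest at $a=1/T$ or at $a=R$, where it is $O(R^{(d+3)/2}\log^{d-1}R)$ and $O(R^3\log^{d-1}R)$ respectively. There are $O(\log^2R)$ ranges, so the total is $o(R^d)$.
\end{proof}

\subsection{Linear repulsion}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Proposition~\ref{prop:examples} we may assume that $\alpha$ is Diophantine. Theorem~\ref{thm:pair} gives
\begin{equation}\label{eq:upper}
\limsup_{R\to\infty}I_R(s)\leq\pi s^2.
\end{equation}

If $m\in\Sigma_R$ is $\epsilon$-interior, let $k(m)$ be the number of $\epsilon$-interior $n\neq m$ with $|\zeta(m,n)|\leq s$. Otherwise put $k(m)=0$. Let $K_R$ be the average of $k(m)$ over $\Sigma_R$. The boundary of $[\epsilon,1/\epsilon]^{2d}$ is $\fm$-null. So by Proposition~\ref{prop:joint}, as in the proof of Theorem~\ref{thm:pair},
\[
\lim_{R\to\infty}K_R=\pi s^2b_\epsilon,\qquad
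b_\epsilon=\frac{\int_\Omega P_z([\epsilon,1/\epsilon]^d)^2\rho(z)\,dz}{\int_\Omega\rho(z)\,dz}.
\]
Here $b_\epsilon$ does not depend on $s$, and increases to $1$ as $\epsilon\to0$.

For every integer $k\geq0$ we have $\min\{k,1\}\geq k-k(k-1)$. Since $\rho$ is bounded below on $\Omega$, it follows that
\begin{equation}\label{eq:lower}
I_R(s)\geq K_R-C_1R^{-d}U_R(\alpha;\epsilon,C_1s),
\end{equation}
where $C_1$ depends only on $\alpha$ and $\Omega$. In case (b), by compactness, $C_1$ can be chosen uniformly for $\alpha\in\cA$.

If $d=3$, then \eqref{eq:upper}, \eqref{eq:lower} and Proposition~\ref{prop:three} give, for almost every $\alpha$,
\[
\limsup_{R\to\infty}|I_R(s)-\pi s^2|\leq\pi s^2(1-b_\epsilon)+O_\epsilon(s^4).
\]
If $d\geq4$, note that the positive parts of $I_R(s)-\pi s^2$ and of $\pi s^2-K_R$ are bounded. So dominated convergence and Proposition~\ref{prop:mean} give
\[
\limsup_{R\to\infty}\int_\cA|I_R(s)-\pi s^2|\,d\alpha\leq\pi s^2\int_\cA(1-b_\epsilon)\,d\alpha+O_\epsilon(s^4).
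\]
In both cases we divide by $s^2$, let $s\to0$, and then let $\epsilon\to0$.
\end{proof}

\end{document}
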